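\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{conj}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sT}{\mathsf T}
\newcommand{\RG}{R\Gamma}
\newcommand{\oB}{\overline B}
\newcommand{\oH}{\overline H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
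\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\codim}{codim}

\title[Cohomology of tautological bundles via wreath powers]{Cohomology of tautological bundles via wreath powers of ideal sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We compute the cohomology of all tensor products and Schur functors of tautological bundles on the Hilbert schemes of points of a surface with $p_g=0$, in the optimal stable range. The computation follows from a reciprocity law, valid on every surface, which exchanges the number of points with the number of tensor factors. The same law yields fully faithful functors between the derived categories of Hilbert schemes of different lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective complex surface and let $S^{[n]}$ be its Hilbert scheme of $n$ points. A vector bundle $E$ on $S$ determines a tautological bundle $E^{[n]}$ on $S^{[n]}$, whose fibre at a subscheme $\xi$ is $H^0(E|_\xi)$. A basic problem is to compute
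\begin{equation}\label{eq:problem}
H^*\big(S^{[n]}, E_1^{[n]} \otimes \dots \otimes E_k^{[n]}\big) \quad \text{and} \quad H^*\big(S^{[n]}, \Sch_\lambda E^{[n]}\big),
\end{equation}
where $\Sch_\lambda$ is the Schur functor of a partition $\lambda \vdash k$. The problem arose in the approach of Le Potier and Danila to strange duality \cite{D1}, and it also appears in the study of secant varieties and syzygies \cite{Ag,CLPS}.

For a line bundle $L$, the answer is known for the tensor square of $L^{[n]}$ and for its exterior powers \cite{S1}. There are further results on symmetric powers when $k \le 4$ or $n=2$ \cite{S2}, on triple tensor products and extremal cohomological degrees \cite{K1}, and on sufficiently positive $L$ \cite{CLPS}. For general $k$, Danila \cite{D2} determined the global sections when $n \ge k$. Arbesfeld \cite{A1} proved that
\begin{equation}\label{eq:arb}
\chi\big(S^{[n]}, \Sym^k L^{[n]}\big) = \binom{\chi(L)+k-1}{k} \qquad \text{if } \chi(\cO_S)=1 \text{ and } n \ge k.
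\end{equation}
As far as we know, the individual groups behind \eqref{eq:arb}, and more generally the groups \eqref{eq:problem}, have not been determined for general $k$.

We approach them with the wreath functor, as used by Cautis, Licata and Sussan \cite{CLS}. They raise a two-term complex to its $n$th tensor power and let the symmetric group act with Koszul signs. This operation is not additive, but it respects homotopies, and the signs transpose the partitions attached to the odd term. In \cite{CLS} it turns a spherical twist into a complex of Heisenberg functors. Here we apply it to the complex $\cO \to \cO_{\Xi_n}$, where $\Xi_n \subset S^{[n]} \times S$ is the universal subscheme. The main point is that its $k$th wreath power on $S^{[n]}$ and the analogous $n$th wreath power on $S^{[k]}$ come from one and the same sheaf.

\subsection{Cohomology in the stable range}

Write $q = h^1(\cO_S)$ and $p_g = h^2(\cO_S)$. The definition of $E^{[n]}$ extends to objects $E$ of the bounded derived category $D(S)$, and restriction to $\Xi_n$ gives a map $\RG(S,E) \otimes \cO \to E^{[n]}$. The product of $k \ge 1$ such maps induces
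$$\ev: H^*(S^{[n]},\cO) \otimes \bigotimes_{j=1}^k H^*(S,E_j) \longrightarrow H^*\Big(S^{[n]}, \bigotimes_{j=1}^k E_j^{[n]}\Big).$$

\begin{Theorem}\label{thm:main1}
Let $E_1, \dots, E_k \in D(S)$.
\begin{enumerate}
\item If $p_g=0$ and $n \ge k+q$, then $\ev$ is an isomorphism. In particular, for every $E \in D(S)$ and every $\lambda \vdash k$,
$$H^*\big(S^{[n]}, \Sch_\lambda E^{[n]}\big) \cong \Sch_\lambda\big(H^*(S,E)\big) \otimes \Lambda^* H^1(S,\cO_S).$$
\item If $S$ is arbitrary and the $E_j$ are vector bundles, then $\ev$ is an isomorphism in all degrees $i \le 2(n-k)-q$.
\end{enumerate}
\end{Theorem}

Schur functors of graded vector spaces are taken with Koszul signs, and $\Lambda^a H^1(S,\cO_S)$ lies in degree $a$. Neither hypothesis in (1) can be weakened (Remark \ref{rem:sharp}). For $p_g=q=0$ and $\lambda=(k)$, part (1) lifts \eqref{eq:arb} to the isomorphism $H^*(\Sym^k L^{[n]}) \cong \Sym^k H^*(L)$. Outside the stated ranges we do not obtain a closed formula, but we reduce the problem for all $n$ to the single variety $S^{[k]}$ (Section \ref{sec:unstable}).

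\subsection{The incidence ideal and reciprocity}

Let $\cI_n$ be the ideal sheaf of $\Xi_n$, and let $\cI_{n,k}$ be the ideal sheaf of the reduced incidence locus
$$D_{n,k} := \{ (\xi,\eta) : \xi \cap \eta \ne \emptyset \} \subset S^{[n]} \times S^{[k]}.$$
Denote by $\Phi_k: D(S^{[k]}) \to D_{\Sg_k}(S^k)$ the equivalence of Bridgeland, King, Reid and Haiman.

\begin{Theorem}\label{thm:main2}
For every $S$ and all $n,k \ge 0$ there is an isomorphism
$$(\id \times \Phi_k)(\cI_{n,k}) \cong \cI_n^{\boxtimes k} \quad \text{in } D_{\Sg_k}(S^{[n]} \times S^k).$$
\end{Theorem}

The sheaf $\cI_{n,k}$ is symmetric in $n$ and $k$. To state the consequence of this, define $M_n(E) \in D(S^{[n]})$ to be the image of $E$ under the Fourier--Mukai functor with kernel $\cI_n$. It sits in an exact triangle
\begin{equation}\label{eq:triangle}
M_n(E) \longrightarrow \RG(S,E) \otimes \cO \longrightarrow E^{[n]}.
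\end{equation}
For $\mu \vdash n$ and $A \in D(S)$, let $\cP_\mu(A)$ be the $\mu$-component of the Procesi bundle twisted by $A$ (Section \ref{sec:mckay}). For instance $\cP_{(n)}(\cO_S) = \cO$, and $\cP_{(1^n)}(A) = \det A^{[n]}$ for a line bundle $A$.

\begin{Theorem}\label{thm:main3}
For all $A,E \in D(S)$, $\mu \vdash n$ and $\lambda \vdash k$,
$$H^*\big(S^{[n]}, \cP_\mu(A) \otimes \Sch_\lambda M_n(E)\big) \cong H^*\big(S^{[k]}, \cP_\lambda(E) \otimes \Sch_\mu M_k(A)\big).$$
\end{Theorem}

This explains Theorem \ref{thm:main1}. Suppose that $p_g=q=0$, and take $A=\cO_S$ and $\mu=(n)$. After a contractible summand is cancelled, $M_k(\cO_S)$ is a bundle of rank $k-1$ placed in degree one. The Koszul signs turn its $n$th symmetric power into an exterior power, which vanishes once $n \ge k$.

\subsection{Extension groups}

Fix $n$, and let $\Theta_k: D(S^{[k]}) \to D(S^{[n]})$ be the Fourier--Mukai functor with kernel $\cI_{n,k}$. Write $V_\lambda$ for the irreducible representation of the symmetric group indexed by $\lambda$.

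\begin{Theorem}\label{thm:main4}
Suppose that $p_g=q=0$.
\begin{enumerate}
\item For $k \ge 1$, the functor $\Theta_k$ is fully faithful if and only if $n \ge 2k$.
\item If $k<l$ and $k+l \le n$, there are no nonzero morphisms from the image of $\Theta_k$ to the image of $\Theta_l$.
\item Let $E,F \in D(S)$, $\lambda \vdash k$ and $\mu \vdash l$, with $k \le l$ and $k+l \le n$. Then
$$\Ext^*\big(\Sch_\lambda M_n(E), \Sch_\mu M_n(F)\big) \cong
\begin{cases}
\Hom_{\Sg_k}\big(V_\lambda, \Ext^*(E,F)^{\otimes k} \otimes V_\mu\big) & \text{if } k=l, \\
0 & \text{if } k<l.
\end{cases}$$
\end{enumerate}
\end{Theorem}

For $k=1$, the full faithfulness in (1) is a theorem of Krug and Sosna \cite{KS}. Extension groups between exterior powers of tautological bundles were computed by Krug \cite{K2}.

\subsection{Related constructions}

Our proof starts from Haiman's theorems \cite{H1,H2}, in the global form given by Scala \cite{S1}. The case $n=1$ of Theorem \ref{thm:main2} is due to them, and we use it. The idea of descending an external power from $S^k$ to the Hilbert scheme, and then recognizing the result by a depth estimate, is borrowed from Arinkin's construction of the Poincar\'e sheaf \cite{Ar}.

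On the level of Euler characteristics, symmetries between the number of points and the degree of a Schur functor were found by Arbesfeld \cite{A1,A2}. They are related to the Macdonald--Koornwinder duality and to the identities of \cite{GHT}. For a curve in place of $S$, the incidence locus is a divisor, and the analogue of Theorem \ref{thm:main3} is a form of Hermite reciprocity.

\section{Preliminaries}

All varieties are quasi-projective over $\C$, and $S$ is connected. We write $D(Y)$ for the bounded derived category of coherent sheaves on $Y$, and $D_G(Y)$ for its equivariant version. Pullbacks, pushforwards and tensor products are derived unless we say otherwise. We often omit pullbacks along projections, and we write $f$ for $f \times \id$ when no confusion can result.

\subsection{The wreath functor}\label{sec:wreath}

Let $Y$ be smooth and let $C$ be a bounded complex of vector bundles on $Y$. The group $\Sg_n$ acts on $C^{\otimes n}$, the exchange of adjacent factors of degrees $a$ and $b$ carrying the sign $(-1)^{ab}$.

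If $h$ is a homotopy between chain maps $f$ and $g$, then $\sum_{a+b=n-1} f^{\otimes a} \otimes h \otimes g^{\otimes b}$ is a homotopy between $f^{\otimes n}$ and $g^{\otimes n}$, as in \cite[Section 2.4]{CLS}. Averaging over $\Sg_n$ makes it equivariant. Tensor powers of quasi-isomorphisms between such complexes are again quasi-isomorphisms. We therefore get a functor $D(Y) \to D_{\Sg_n}(Y)$, where $\Sg_n$ acts trivially on $Y$. For $\lambda \vdash n$ we set
$$\Sch_\lambda C := \Hom_{\Sg_n}(V_\lambda, C^{\otimes n}), \qquad \Sym^n C := \Sch_{(n)} C.$$

In the same way, $C \in D(Y \times S)$ has a wreath power $C^{\boxtimes n} \in D_{\Sg_n}(Y \times S^n)$. It is the tensor product of the pullbacks of $C$ along the $n$ projections to $Y \times S$. The K\"unneth isomorphism
\begin{equation}\label{eq:kunneth}
\pr_{Y*}(C^{\boxtimes n}) \cong (\pr_{Y*} C)^{\otimes n}
\end{equation}
is equivariant.

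\begin{lemma}\label{lem:wreath}
Let $\lambda \vdash n$.
\begin{enumerate}
\item We have $\Sch_\lambda(C[\pm 1]) \cong (\Sch_{\lambda^t} C)[\pm n]$.
\item If $C' \to C \to C''$ is an exact triangle, then $\Sch_\lambda C$ has a filtration with graded pieces
$$\bigoplus_{\nu \vdash j} \Sch_{\lambda/\nu} C' \otimes \Sch_\nu C'' \qquad (0 \le j \le n).$$
The first step of the filtration is the natural map $\Sch_\lambda C' \to \Sch_\lambda C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shifting $C$ by one twists the action on $C^{\otimes n}$ by the sign character, which gives (1). For (2), represent the triangle by a termwise split exact sequence of complexes of vector bundles. Filter $C^{\otimes n}$ by the number of factors which lie in $C'$. The graded pieces are
$$\Ind_{\Sg_{n-j} \times \Sg_j}^{\Sg_n} \big( (C')^{\otimes (n-j)} \otimes (C'')^{\otimes j} \big).$$
Now apply $\Hom_{\Sg_n}(V_\lambda,-)$ and Frobenius reciprocity.
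\end{proof}

\subsection{Hilbert schemes}

The variety $S^{[n]}$ is smooth and projective of dimension $2n$. The subscheme $\Xi_n$ is finite and flat over $S^{[n]}$, so it is Cohen--Macaulay of codimension two in $S^{[n]} \times S$. Consequently $\cI_n$ is flat over $S^{[n]}$ and locally has a free resolution of length at most one. For $E \in D(S)$ we put
$$E^{[n]} := \pr_{S^{[n]}*}(\cO_{\Xi_n} \otimes E), \qquad M_n(E) := \pr_{S^{[n]}*}(\cI_n \otimes E).$$
We will use Brian\c{c}on's theorem \cite{Br} that the subschemes of length $l \ge 1$ supported at a given point form a variety of dimension $l-1$.

\subsection{The McKay correspondence}\label{sec:mckay}

Let $X_k$ be the reduced fibre product of $S^{[k]}$ and $S^k$ over the symmetric product, with its projections
$$S^{[k]} \xleftarrow{\ \rho\ } X_k \xrightarrow{\ \pi\ } S^k.$$
We rely on the following results.

\begin{itemize}
\item[(H1)] The variety $X_k$ is Gorenstein, the map $\rho$ is finite and flat, and $(\rho_* \cO)^{\Sg_k} = \cO$ \cite{H1}.
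\item[(H2)] The functor $\Phi_k := \pi_* \rho^*: D(S^{[k]}) \to D_{\Sg_k}(S^k)$ is an equivalence \cite{BKR,H2}. So is the functor $(\rho_* \pi^*(-))^{\Sg_k}$, which has the same kernel and goes in the opposite direction \cite{K2}.
\item[(H3)] We have $\Phi_k(\cO) = \cO$. Let $\Delta_j = \{x = y_j\} \subset S \times S^k$. Then $\id \times \Phi_k$ takes the surjection $\cO \to \cO_{\Xi_k}$ on $S \times S^{[k]}$ to the surjection from $\cO$ onto the structure sheaf of the reduced union $\Delta_1 \cup \dots \cup \Delta_k$.
\end{itemize}

Statement (H3) consists of the cases of zero and one tautological factor in Haiman's vanishing theorem \cite[Theorem 2.1]{H2}. Haiman works with the affine plane, and the passage to an arbitrary smooth surface is carried out in \cite{S1}.

For $G \in D(S^k)$ we write $\cP(G) := \rho_* \pi^* G$. By (H1), this is a vector bundle if $G$ is. For $E \in D(S)$ and $\lambda \vdash k$ we define
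$$\cP_\lambda(E) := \Hom_{\Sg_k}\big(V_\lambda, \cP(E^{\boxtimes k})\big).$$

Let $\omega := \omega_{X_k} \otimes \pi^* \omega_{S^k}^{-1}$, which is an equivariant line bundle by (H1). For a smooth variety $T$ define
\begin{equation}\label{eq:psi}
\Psi_T: D_{\Sg_k}(T \times S^k) \to D(T \times S^{[k]}), \qquad \Psi_T(F) := \big(\rho_*(\pi^* F \otimes \omega)\big)^{\Sg_k}.
\end{equation}
By Grothendieck duality, $\Psi_T$ is right adjoint to $\id_T \times \Phi_k$. The latter is an equivalence by (H2), so $\Psi_T$ is its inverse. Formula \eqref{eq:psi} shows that $\Psi_T$ commutes with flat base change in $T$. By (H3) we have $\Psi_T(\cO) = \cO$.

\subsection{A depth lemma}

Say that an object of $D(Y)$ has \emph{length at most $m$} at a point if, near that point, it is isomorphic to a complex of finite free modules in degrees $[-m,0]$. Equivalently, its stalk has Tor-amplitude in $[-m,0]$.

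\begin{lemma}\label{lem:depth}
Let $Y$ be smooth, let $Z \subset Y$ be closed with complement $\iota: U \hookrightarrow Y$, and let $\cG \in D(Y)$. Suppose that $Z$ is a finite union of locally closed subsets $Z_\alpha$, that $\cG$ has length at most $m_\alpha$ at every closed point of $Z_\alpha$, and that $\codim Z_\alpha \ge m_\alpha+2$. If $\cG|_U$ is a sheaf, then $\cG$ is a sheaf and $\cG \cong R^0\iota_*(\cG|_U)$.
\end{lemma}
\begin{proof}
By noetherian induction there is a chain of closed subsets $Z = Z^0 \supset \dots \supset Z^t = \emptyset$ such that each $Z^i \setminus Z^{i+1}$ lies in some $Z_\alpha$. Adding these strata to $U$ one at a time, we may assume that $Z = Z_\alpha$.

Since $Y$ is smooth, the local cohomology sheaves $\cH^a_Z(\cO)$ vanish for $a < m_\alpha+2$. The bound on the length then gives $\cH^a_Z(\cG) = 0$ for $a \le 1$. Hence $\cH^a(\cG) \to R^a\iota_*(\cG|_U)$ is an isomorphism for $a \le 0$, and the target vanishes for $a<0$. Finally, $\cG$ has no cohomology in positive degrees, either on $U$ or along $Z$.
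\end{proof}

\section{The incidence ideal}\label{sec:incidence}

Theorem \ref{thm:main2} is trivial for $k=0$ and follows from (H3) for $n=0$. We therefore assume that $n,k \ge 1$.

\subsection{The complex $\cG_{n,k}$}

Define
$$\cG_{n,k} := \Psi_{S^{[n]}}\big(\cI_n^{\boxtimes k}\big) \in D(S^{[n]} \times S^{[k]}).$$
The inclusion $\cI_n \subset \cO$ induces an equivariant map $\cI_n^{\boxtimes k} \to \cO$, and hence a map $\gamma: \cG_{n,k} \to \cO$. We will show that $\cG_{n,k}$ is a sheaf, and that $\gamma$ identifies it with $\cI_{n,k}$.

For a point $(\xi,\eta)$ of $S^{[n]} \times S^{[k]}$ let $\ell(\xi,\eta)$ be the total length of $\xi$ at the points of the support of $\eta$. Let $m(\xi,\eta)$ be the total length of $\eta$ at the points of the support of $\xi$. In terms of orderings $(x_1,\dots,x_n)$ and $(y_1,\dots,y_k)$ of the associated cycles,
$$\ell = \#\{i : x_i = y_j \text{ for some } j\}, \qquad m = \#\{j : y_j = x_i \text{ for some } i\}.$$
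Both functions are upper semicontinuous, and each is positive exactly on $D_{n,k}$. Denote by $Z_{\ell,m}$ the locally closed subset on which they take given values.

\subsection{Three local statements}

\begin{lemma}\label{lem:codim}
For $\ell,m \ge 1$, the subset $Z_{\ell,m}$ has codimension at least $\ell+m$.
\end{lemma}
\begin{proof}
Consider pairs whose supports have exactly $r$ common points. Fix the lengths $l_1,\dots,l_r$ of $\xi$ and $m_1,\dots,m_r$ of $\eta$ at these points, with sums $\ell$ and $m$. The points depend on $2r$ parameters. By Brian\c{c}on's theorem, the parts of $\xi$ and $\eta$ supported there depend on $(\ell-r)+(m-r)$ further parameters. The remaining parts vary in $S^{[n-\ell]} \times S^{[k-m]}$. The total is at most $2n+2k-\ell-m$.
\end{proof}

\begin{lemma}\label{lem:length}
The complex $\cG_{n,k}$ has length at most $m(\xi,\eta)$ at $(\xi,\eta)$.
\end{lemma}
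\begin{proof}
Put $m = m(\xi,\eta)$. Take a closed point of $S^{[n]} \times X_k$ above $(\xi,\eta)$, with image $(y_1,\dots,y_k)$ in $S^k$. At $(\xi,y_j)$ the sheaf $\cI_n$ has length at most one, and it is free unless $y_j$ lies in the support of $\xi$. There are exactly $m$ indices $j$ of the latter kind. Hence $\pi^* \cI_n^{\boxtimes k} \otimes \omega$ has Tor-amplitude in $[-m,0]$ at every point above $(\xi,\eta)$.

The map $\rho$ is finite and flat, so the pushforward has Tor-amplitude in $[-m,0]$ at $(\xi,\eta)$. By \eqref{eq:psi}, the complex $\cG_{n,k}$ is a direct summand of this pushforward.
\end{proof}

\begin{lemma}\label{lem:open}
On the open set $U := \{\ell \le 1\}$, the complex $\cG_{n,k}$ is a sheaf and $\gamma$ maps it isomorphically onto $\cI_{n,k}$.
\end{lemma}
\begin{proof}
Over the locus $\ell=0$ the map $\pi^* \cI_n^{\boxtimes k} \to \cO$ is an isomorphism, and therefore so is $\gamma$.

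Suppose next that $n=1$, so that $S^{[1]} = S$ and $D_{1,k} = \Xi_k$. Here $\Xi_k$ is reduced, being finite, flat and generically \'etale over $S^{[k]}$. In \'etale local coordinates, the ideals of $\Delta_1,\dots,\Delta_k$ are generated by disjoint sets of coordinate functions. Their derived tensor product thus equals their intersection. In other words, $\cI_1^{\boxtimes k} \to \cO$ is the inclusion of the ideal of $\Delta_1 \cup \dots \cup \Delta_k$. The claim for $n=1$ now follows from (H3).

For general $n$, set $T := (S^{[n-1]} \times S) \setminus \Xi_{n-1}$ and consider
$$u: T \to S^{[n]}, \quad (\xi',x) \mapsto \xi' \sqcup \{x\}, \qquad\qquad s: T \to S, \quad (\xi',x) \mapsto x.$$
The map $u$ is \'etale and $s$ is smooth. The preimage of $\Xi_n$ in $T \times S$ is the disjoint union of the graph of $s$ and the pullback $\Xi'$ of $\Xi_{n-1}$. So there is an inclusion of ideals $u^* \cI_n \subset s^* \cI_1$, which is an equality away from $\Xi'$. Taking $k$th wreath powers and applying $\Psi_T$, we obtain a morphism
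\begin{equation}\label{eq:compare}
u^* \cG_{n,k} \longrightarrow s^* \cG_{1,k}
\end{equation}
on $T \times S^{[k]}$, compatible with the maps to $\cO$.

Let $\Omega \subset T \times S^{[k]}$ be the open set on which $\xi' \cap \eta = \emptyset$. On the preimage of $\Omega$ in $T \times X_k$, none of the points $y_j$ lies in $\xi'$. Hence \eqref{eq:compare} is an isomorphism on $\Omega$. The schemes $u^{-1}(D_{n,k})$ and $s^{-1}(D_{1,k})$ are reduced, because $u$ and $s$ are smooth, and they have the same points in $\Omega$. By the case $n=1$, the map $u^*\gamma$ therefore identifies $u^* \cG_{n,k}$ with $u^* \cI_{n,k}$ on $\Omega$. The image of the \'etale map $\Omega \to S^{[n]} \times S^{[k]}$ contains every point with $\ell=1$, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

The complement $Z$ of $U$ is the union of the subsets $Z_{\ell,m}$ with $\ell \ge 2$ and $m \ge 1$. Such a subset has codimension at least $m+2$ by Lemma \ref{lem:codim}, and $\cG_{n,k}$ has length at most $m$ along it by Lemma \ref{lem:length}. Lemmas \ref{lem:depth} and \ref{lem:open} now give
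$$\cG_{n,k} \cong R^0\iota_*(\cI_{n,k}|_U).$$
Since $Z$ has codimension at least three, $R^0\iota_* \cO_U = \cO$. The right hand side is thus the ideal of functions vanishing on $D_{n,k} \cap U$.

It remains to see that $D_{n,k} \cap U$ is dense in $D_{n,k}$. The locus $D_{n,k}$ is the image of $\Xi_n \times_S \Xi_k$ under a finite map. This fibre product is locally cut out by two equations in $\Xi_n \times \Xi_k$, which has pure dimension $2n+2k$. So every component of $D_{n,k}$ has codimension at most two, and none of them is contained in $Z$.

Hence $\cG_{n,k} \cong \cI_{n,k}$. Applying $\id \times \Phi_k$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main3}}

For $G \in D(S^k)$ put
$$\sT_n(G) := \pr_{S^{[n]}*}\big(\cI_n^{\boxtimes k} \otimes G\big) \in D(S^{[n]}).$$
By the K\"unneth formula,
\begin{equation}\label{eq:T}
\sT_n(E_1 \boxtimes \dots \boxtimes E_k) \cong M_n(E_1) \otimes \dots \otimes M_n(E_k).
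\end{equation}
When the $E_j$ are all equal, this is equivariant by \eqref{eq:kunneth}. We define $\sT_k(F) \in D(S^{[k]})$ for $F \in D(S^n)$ by exchanging the roles of $n$ and $k$.

\begin{prop}\label{prop:recip}
For $F \in D(S^n)$ and $G \in D(S^k)$ there are natural isomorphisms
\begin{align}
\Theta_k(\cP(G)) &\cong \sT_n(G), \label{eq:theta} \\
\RG\big(S^{[n]}, \cP(F) \otimes \sT_n(G)\big) &\cong \RG\big(S^{[k]}, \cP(G) \otimes \sT_k(F)\big). \label{eq:recip}
\end{align}
They are $\Sg_k$-equivariant if $G$ is equivariant, and \eqref{eq:recip} is $\Sg_n$-equivariant if $F$ is equivariant.
\end{prop}
\begin{proof}
The projection formula, used for $\rho$ and then for $\pi$, gives
$$\pr_{S^{[n]}*}\big(\cI_{n,k} \otimes \rho_* \pi^* G\big) \cong \pr_{S^{[n]}*}\big(\rho^* \cI_{n,k} \otimes \pi^* G\big) \cong \pr_{S^{[n]}*}\big(\pi_* \rho^* \cI_{n,k} \otimes G\big).$$
The left hand side is $\Theta_k(\cP(G))$, and the right hand side is $\sT_n(G)$ by Theorem \ref{thm:main2}. This proves \eqref{eq:theta}. It follows that the left hand side of \eqref{eq:recip} is
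$$\RG\big(S^{[n]} \times S^{[k]},\ \cI_{n,k} \otimes (\cP(F) \boxtimes \cP(G))\big).$$
The same argument, with $n$ and $k$ exchanged, identifies this with the right hand side of \eqref{eq:recip}. Each step is an isomorphism in the relevant equivariant category.
\end{proof}

To obtain Theorem \ref{thm:main3}, take $F = A^{\boxtimes n}$ and $G = E^{\boxtimes k}$ in \eqref{eq:recip}, use \eqref{eq:T}, and apply $\Hom_{\Sg_n \times \Sg_k}(V_\mu \otimes V_\lambda, -)$. \qed

\section{Cohomology of tautological bundles}

\subsection{The complex $M_k(\cO_S)$}

Let $k \ge 1$. The unit $\cO \to \cO_S^{[k]}$ is split by $\frac1k$ times the trace. Its cokernel $\oB_k$ is therefore a vector bundle of rank $k-1$ on $S^{[k]}$. Set
$$\oH := H^1(S,\cO_S)[-1] \oplus H^2(S,\cO_S)[-2].$$
The map $\RG(S,\cO_S) \otimes \cO \to \cO_S^{[k]}$ restricts to the unit on $H^0(S,\cO_S) \otimes \cO$. Cancelling these two copies of $\cO$ in \eqref{eq:triangle} leaves an exact triangle
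\begin{equation}\label{eq:reduced}
\oB_k[-1] \longrightarrow M_k(\cO_S) \longrightarrow \oH \otimes \cO.
\end{equation}

\begin{prop}\label{prop:filtration}
For $k \ge 1$ and $G \in D(S^k)$, the complex $\RG(S^{[n]}, \sT_n(G))$ has a filtration with graded pieces
$$\RG\big(S^{[k]}, \cP(G) \otimes \Lambda^a \oB_k\big)[-a] \otimes \Sym^{n-a} \oH \qquad (0 \le a \le \min(n,k-1)).$$
The filtration is $\Sg_k$-equivariant if $G$ is equivariant.
\end{prop}
\begin{proof}
Put $F = \cO_{S^n}$ in \eqref{eq:recip} and take $\Sg_n$-invariants. By (H1) and \eqref{eq:T} we get
$$\RG\big(S^{[n]}, \sT_n(G)\big) \cong \RG\big(S^{[k]}, \cP(G) \otimes \Sym^n M_k(\cO_S)\big).$$
Now apply Lemma \ref{lem:wreath} to \eqref{eq:reduced}. We have $\Sym^a(\oB_k[-1]) \cong \Lambda^a \oB_k[-a]$, and this vanishes for $a \ge k$.
\end{proof}

\begin{cor}\label{cor:vanishing}
Let $k \ge 1$ and $E_1,\dots,E_k \in D(S)$. Then
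$$H^i\big(S^{[n]}, M_n(E_1) \otimes \dots \otimes M_n(E_k)\big) = 0$$
in each of the following cases:
\begin{enumerate}
\item $p_g=0$, $n \ge k+q$, and $i$ is arbitrary;
\item the $E_j$ are vector bundles and $i \le 2n-k-q$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:filtration} to $G = E_1 \boxtimes \dots \boxtimes E_k$. We have
$$\Sym^{n-a} \oH = \bigoplus_{b=0}^{\min(q,\,n-a)} \Lambda^b H^1(S,\cO_S) \otimes \Sym^{n-a-b} H^2(S,\cO_S),$$
where the summand with index $b$ lies in degree $2(n-a)-b$. Note that $a+b \le k-1+q$.

If $p_g=0$, a nonzero summand must have $a+b=n$. This is impossible for $n \ge k+q$, which proves (1). In case (2), $\cP(G)$ is a vector bundle. Each graded piece therefore has cohomology only in degrees at least $2n-a-b \ge 2n-k-q+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}

Rotate \eqref{eq:triangle} to obtain triangles
$$\RG(S,E_j) \otimes \cO \longrightarrow E_j^{[n]} \longrightarrow M_n(E_j)[1],$$
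and take their tensor product. The cone of $\bigotimes_j \RG(S,E_j) \otimes \cO \to \bigotimes_j E_j^{[n]}$ then has a filtration with graded pieces
\begin{equation}\label{eq:pieces}
\bigotimes_{j \notin J} \RG(S,E_j) \otimes \Big(\bigotimes_{j \in J} M_n(E_j)\Big)[\,|J|\,],
\end{equation}
indexed by the nonempty subsets $J \subset \{1,\dots,k\}$.

Suppose that $p_g=0$ and $n \ge k+q$. Since $n \ge |J|+q$, Corollary \ref{cor:vanishing}(1) shows that every piece \eqref{eq:pieces} has vanishing cohomology. So $\ev$ is an isomorphism. If all $E_j$ equal $E$, then $\ev$ is $\Sg_k$-equivariant by the functoriality of wreath powers, and we may apply $\Hom_{\Sg_k}(V_\lambda,-)$. By (H2) and (H3),
$$H^*(S^{[n]},\cO) \cong H^*(S^n,\cO)^{\Sg_n} \cong \Sym^n H^*(S,\cO_S).$$
This equals $\Lambda^* H^1(S,\cO_S)$ because $p_g=0$ and $n \ge q$. Part (1) follows.

Now let $S$ be arbitrary and let the $E_j$ be vector bundles. By Corollary \ref{cor:vanishing}(2), the piece \eqref{eq:pieces} has no cohomology in degrees $i \le 2n-2|J|-q$. The cone therefore has no cohomology in degrees $i \le 2(n-k)-q$, and (2) follows from the long exact sequence. \qed

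\begin{Remark}\label{rem:sharp}
For a line bundle $L$, Scala's formula \cite{S1} reads
$$H^*\big(S^{[n]}, \Lambda^k L^{[n]}\big) \cong \Lambda^k H^*(S,L) \otimes \Sym^{n-k} H^*(S,\cO_S),$$
where the right hand side is zero for $n<k$. Choose $L$ with $h^0(L) \ge k$. If $\ev$ is an isomorphism for $E_1 = \dots = E_k = L$, then $\Sym^n H^*(S,\cO_S)$ and $\Sym^{n-k} H^*(S,\cO_S)$ have the same dimension. This forces $p_g=0$ and $n \ge k+q$. Thus the hypotheses of Theorem \ref{thm:main1}(1) are optimal for every $k \ge 1$.
\end{Remark}

\subsection{Outside the stable range}\label{sec:unstable}

Let $S$ be arbitrary and $\lambda \vdash k$. By Lemma \ref{lem:wreath} and \eqref{eq:triangle}, the object $\Sch_\lambda E^{[n]}$ has a filtration with graded pieces
\begin{equation}\label{eq:schur}
\bigoplus_{\nu \vdash j} \Sch_{\lambda/\nu} H^*(S,E) \otimes \big(\Sch_{\nu^t} M_n(E)\big)[j] \qquad (0 \le j \le k).
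\end{equation}
Proposition \ref{prop:filtration} applies to each piece with $j \ge 1$. For all $n$ at once, the groups $H^*(S^{[n]}, \Sch_\lambda E^{[n]})$ are therefore assembled from $H^*(S,E)$, symmetric powers of $\oH$, and the finitely many groups
$$H^*\big(S^{[j]}, \cP_{\nu^t}(E) \otimes \Lambda^a \oB_j\big) \qquad (\nu \vdash j,\ \ 0 \le a < j \le k).$$
We do not determine the differentials of the resulting spectral sequences in general. When $p_g=q=0$ we have $\oH=0$, and the situation is simpler.

\begin{cor}\label{cor:unstable}
Suppose that $p_g=q=0$, and let $\lambda \vdash k$ with $k \ge 1$. Then for all $n$ and $i$,
$$H^i\big(S^{[n]}, \Sch_\lambda M_n(E)\big) \cong H^{i-n}\big(S^{[k]}, \cP_\lambda(E) \otimes \Lambda^n \oB_k\big).$$
Moreover, for $n=k-1$ there is an exact triangle
$$\RG\big(S^{[k]}, \cP_{\lambda^t}(E) \otimes \det \cO_S^{[k]}\big) \to \Sch_\lambda \RG(S,E) \to \RG\big(S^{[k-1]}, \Sch_\lambda E^{[k-1]}\big).$$
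\end{cor}
\begin{proof}
The first statement is the $\lambda$-component of Proposition \ref{prop:filtration} for $G=E^{\boxtimes k}$, since only the piece with $a=n$ can be nonzero. For $n=k-1$ it shows that the pieces \eqref{eq:schur} with $1 \le j \le k-1$ have no cohomology. The piece with $j=k$ contributes
$$\RG\big(S^{[k]}, \cP_{\lambda^t}(E) \otimes \Lambda^{k-1} \oB_k\big)[1],$$
and $\Lambda^{k-1} \oB_k \cong \det \cO_S^{[k]}$.
\end{proof}

\section{Functors between Hilbert schemes}

\subsection{The images of points}

\begin{prop}\label{prop:points}
Let $S$ be arbitrary, and let $\eta \in S^{[k]}$ and $\eta' \in S^{[l]}$ have ideal sheaves $I_\eta$ and $I_{\eta'}$. Denote by $\C_\eta$ and $\C_{\eta'}$ the skyscraper sheaves at these points of the Hilbert schemes. Then
$$\RHom\big(\Theta_k(\C_\eta), \Theta_l(\C_{\eta'})\big) \cong \Sym^n \RHom_S(I_\eta, I_{\eta'}).$$
\end{prop}
\begin{proof}
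The object $\Theta_k(\C_\eta)$ is the derived restriction of $\cI_{n,k}$ to $S^{[n]} \times \{\eta\}$. Theorem \ref{thm:main2}, with $n$ and $k$ exchanged, gives $(\Phi_n \times \id)(\cI_{n,k}) \cong \cI_k^{\boxtimes n}$. Restrict this to $S^n \times \{\eta\}$. By base change and the flatness of $\cI_k$ over $S^{[k]}$,
$$\Phi_n \Theta_k(\C_\eta) \cong I_\eta^{\boxtimes n}.$$
Since $\Phi_n$ is an equivalence, the complex in question is $\RHom_{S^n}(I_\eta^{\boxtimes n}, I_{\eta'}^{\boxtimes n})^{\Sg_n}$. Now use \eqref{eq:kunneth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main4}}

Assume that $p_g=q=0$. By Serre duality, $\Ext^2(I_\eta,I_{\eta'})$ is dual to a subspace of $H^0(S,\omega_S)=0$. The space $\Hom(I_\eta,I_{\eta'})$ is one-dimensional if $\eta' \subset \eta$, and it is zero otherwise. Riemann--Roch gives $\chi(I_\eta,I_{\eta'}) = 1-k-l$. Hence
$$\RHom_S(I_\eta,I_{\eta'}) \cong
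\begin{cases}
\C \oplus \C^{k+l}[-1] & \text{if } \eta' \subset \eta, \\
\C^{k+l-1}[-1] & \text{otherwise.}
\end{cases}$$
Proposition \ref{prop:points} and Lemma \ref{lem:wreath} now yield
\begin{equation}\label{eq:points}
\RHom\big(\Theta_k(\C_\eta), \Theta_l(\C_{\eta'})\big) \cong
\begin{cases}
\bigoplus_{a=0}^n \Lambda^a(\C^{k+l})[-a] & \text{if } \eta' \subset \eta, \\
\Lambda^n(\C^{k+l-1})[-n] & \text{otherwise.}
\end{cases}
\end{equation}

{\bf Proof of (1).} We use the criterion of Bondal and Orlov \cite{BO}. A Fourier--Mukai functor $\Theta: D(Y) \to D(Y')$ between smooth projective varieties is fully faithful if and only if the following hold: $\Hom(\Theta \C_y, \Theta \C_y) = \C$ for all $y$, and $\Ext^i(\Theta \C_y, \Theta \C_{y'}) = 0$ whenever $y \ne y'$ or $i \notin [0,\dim Y]$.

Take $l=k$ in \eqref{eq:points}. For $\eta=\eta'$ the conditions always hold, since $\dim S^{[k]} = 2k$. For $\eta \ne \eta'$ they say that $\Lambda^n(\C^{2k-1}) = 0$, which is equivalent to $n \ge 2k$.

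{\bf Proof of (2).} If $k<l$ then $\eta' \not\subset \eta$, so \eqref{eq:points} vanishes for $n \ge k+l$. Let $\Theta_k^R$ be the right adjoint of $\Theta_k$, and let $\Theta_l^L$ be the left adjoint of $\Theta_l$. Skyscraper sheaves form a spanning class, so $\Theta_k^R \Theta_l(\C_{\eta'}) = 0$ for all $\eta'$. For any $N \in D(S^{[k]})$ we then have
$$\RHom(\Theta_l^L \Theta_k N, \C_{\eta'}) \cong \RHom(N, \Theta_k^R \Theta_l \C_{\eta'}) = 0$$
for all $\eta'$. Therefore $\Theta_l^L \Theta_k N = 0$, as required.

{\bf Proof of (3).} By \eqref{eq:T} and \eqref{eq:theta} we have $\Sch_\lambda M_n(E) \cong \Theta_k(\cP_\lambda(E))$. The case $k<l$ thus follows from (2). If $k=l$, then by (1) we may compute the extension groups between $\cP_\lambda(E)$ and $\cP_\mu(F)$ instead (the case $k=0$ is just $H^*(S^{[n]},\cO)=\C$).

The representations of $\Sg_k$ are self-dual, so these two objects are the images of $E^{\boxtimes k} \otimes V_\lambda$ and $F^{\boxtimes k} \otimes V_\mu$ under the second equivalence in (H2). The formula now follows from \eqref{eq:kunneth}. \qed

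\medskip

{\bf Example.} Let $S=\PP^2$ and $L=\cO(-1)$. Since $H^*(S,L)=0$, we have $M_n(L) \cong L^{[n]}[-1]$, and so $\Sch_\lambda M_n(L) \cong \Sch_{\lambda^t} L^{[n]}[-|\lambda|]$. By Theorem \ref{thm:main4}(3), the vector bundles $\Sch_\lambda L^{[n]}$ with $|\lambda| \le n/2$ form an exceptional collection on $(\PP^2)^{[n]}$ when ordered by decreasing $|\lambda|$. Those with the same value of $|\lambda|$ are mutually orthogonal.

\section{Some remarks and a conjecture}

\subsection{Twisted coefficients}

The groups used in \cite{D1} involve a twist by the line bundle $A_{(n)} := \cP_{(n)}(A)$ induced by a line bundle $A$ on $S$. Theorem \ref{thm:main3} covers such twists. For instance, for line bundles $A$ and $L$ it gives
\begin{align*}
H^*\big(S^{[n]}, A_{(n)} \otimes \Sym^k M_n(L)\big) &\cong H^*\big(S^{[k]}, L_{(k)} \otimes \Sym^n M_k(A)\big), \\
H^*\big(S^{[n]}, \det A^{[n]} \otimes \Lambda^k M_n(L)\big) &\cong H^*\big(S^{[k]}, \det L^{[k]} \otimes \Lambda^n M_k(A)\big).
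\end{align*}
No positivity is assumed. If $L$ is $(n-1)$-very ample and has no higher cohomology, then $M_n(L)$ is the kernel bundle of $H^0(S,L) \otimes \cO \to L^{[n]}$.

\subsection{A conjectural Heisenberg complex}

Theorem \ref{thm:main2} describes $\cI_{n,k}$ after applying the McKay equivalence in one variable. We expect a description in both variables by a complex of the kind studied in \cite{CLS}.

Call a subset $\sigma \subset \{1,\dots,n\} \times \{1,\dots,k\}$ a matching if both projections are injective on it. Let $\Delta_\sigma \subset S^n \times S^k$ be defined by $x_i=y_j$ for all $(i,j) \in \sigma$. The restriction maps, with \v{C}ech signs, form an equivariant complex
$$\mathcal C_{n,k} := \Big[ \cO \to \bigoplus_{|\sigma|=1} \cO_{\Delta_\sigma} \to \bigoplus_{|\sigma|=2} \cO_{\Delta_\sigma} \to \cdots \Big]$$
with $\cO$ in degree zero. As a Fourier--Mukai kernel, its term in degree $j$ removes $k-j$ points, twists the remaining $j$ points by the sign character, and then adds $n-j$ points.

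\begin{conj}
Applying the equivalence $(\rho_* \pi^*(-))^{\Sg}$ in both variables takes $\mathcal C_{n,k}$ to $\cI_{n,k}$.
\end{conj}

This would be a categorical form of the Garsia--Haiman--Tesler identity \cite{GHT}. We have not proved it, and none of the results above depends on it.

\begin{thebibliography}{CLPS}

\bibitem[Ag]{Ag} D. Agostini, \emph{Asymptotic syzygies and higher order embeddings}, Int. Math. Res. Not. (2022).

\bibitem[A1]{A1} N. Arbesfeld, \emph{K-theoretic Donaldson--Thomas theory and the Hilbert scheme of points on a surface}, Algebr. Geom. 8 (2021).

\bibitem[A2]{A2} N. Arbesfeld, \emph{K-theoretic descendent series for Hilbert schemes of points on surfaces}, SIGMA 18 (2022).

\bibitem[Ar]{Ar} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013).

\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

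\bibitem[Br]{Br} J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n \C\{x,y\}$}, Invent. Math. 41 (1977).

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[CLS]{CLS} S. Cautis, A. Licata and J. Sussan, \emph{Braid group actions via categorified Heisenberg complexes}, Compos. Math. 150 (2014).

\bibitem[CLPS]{CLPS} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, preprint (2025).

\bibitem[D1]{D1} G. Danila, \emph{Sections du fibr\'e d\'eterminant sur l'espace de modules des faisceaux semi-stables de rang 2 sur le plan projectif}, Ann. Inst. Fourier 50 (2000).

\bibitem[D2]{D2} G. Danila, \emph{Sections de la puissance tensorielle du fibr\'e tautologique sur le sch\'ema de Hilbert des points d'une surface}, Bull. Lond. Math. Soc. 39 (2007).

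\bibitem[GHT]{GHT} A. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. 42 (1999).

\bibitem[H1]{H1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[H2]{H2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[K1]{K1} A. Krug, \emph{Tensor products of tautological bundles under the Bridgeland--King--Reid--Haiman equivalence}, Geom. Dedicata 172 (2014).

\bibitem[K2]{K2} A. Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018).

\bibitem[KS]{KS} A. Krug and P. Sosna, \emph{On the derived category of the Hilbert scheme of points on an Enriques surface}, Selecta Math. 21 (2015).

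\bibitem[S1]{S1} L. Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. 150 (2009).

\bibitem[S2]{S2} L. Scala, \emph{Notes on symmetric powers of tautological bundles on Hilbert schemes of points on a surface}, preprint (2015).

\end{thebibliography}

\end{document}
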